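\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\stmt}[2]{\medskip{\sc #1.} {\em #2}\par}
\newcommand{\pf}{\medskip{\sl Proof.} }
\newcommand{\eop}{\hfill$\Box$\par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof that the conjugacy between Feigenbaum maps is quasisymmetric}
\vskip10pt

\vskip30pt
\noindent{\bf \S 0 Introduction}

\medskip
Let $\mathcal U$ be the class of maps $f:[-1,1]\to[-1,1]$ of the form $f(x)=h(-|x|^t)$. Here $t>1$ is real, and $h$ is an increasing $C^3$-diffeomorphism defined on $[-1,0]$, with $h(-1)=-1$ and with Schwarzian derivative
\[ S(h)=\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2\le 0 .\]
Both $h$ and $t$ may vary with $f$. The chain rule $S(\phi\circ\psi)=(S(\phi)\circ\psi)(\psi')^2+S(\psi)$ gives $S(f)<0$ away from $0$. It also shows that the sign of $S$ is preserved by composition and reversed by inversion.

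A {\em Feigenbaum map} is one that can be renormalized infinitely often, each time with return time $2$. To spell this out, put $F_n=(-1)^nf^{\circ 2^n}$. These maps are even, and
\[ F_0=f,\qquad F_{n+1}=-F_n\circ F_n .\]
Then $f$ is a Feigenbaum map if there are numbers $1=a_0>a_1>a_2>\cdots>0$ such that $F_n$ maps $[-a_n,a_n]$ into itself, decreases on $[0,a_n]$, and satisfies
\[ F_n(a_n)=-a_n,\qquad F_n(a_{n+1})=a_{n+1}.\]
The $n$-th renormalization of $f$ is $x\mapsto F_n(a_nx)/a_n$. As in \cite{j1}, it is understood that $-1$ and $a_1$ are the only fixed points of $f$. (With further fixed points, a conjugacy could be altered at will on a fundamental domain between two of them.) In particular $f'(-1)\ge1$. We call $-1$ {\em repelling} if $f'(-1)>1$ and {\em neutral} if $f'(-1)=1$.

An increasing homeomorphism $H$ between intervals is {\em quasisymmetric} if there is a constant $M$ such that $|H(A)|\le M|H(B)|$ whenever $A$ and $B$ are adjacent intervals of equal length. Sullivan conjectured that conjugacies between infinitely renormalizable maps have this property, and Jiang \cite{j1} settled the Feigenbaum case. We give a short and self-contained proof of his theorem.

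\stmt{Theorem 1}{Let $f,g\in\mathcal U$ be Feigenbaum maps for which $-1$ is repelling, and let $H$ be a homeomorphism of $[-1,1]$ with $f\circ H=H\circ g$. Then $H$ is quasisymmetric.}

\medskip
The condition at $-1$ is not stated in \cite{j1}. It is used there tacitly, when the two outermost inverse branches are extended beyond $-1$. The next statement shows that it cannot simply be dropped, and it decides all the remaining cases. It is not needed for Theorem~1.

\stmt{Theorem 2}{Let $H$ be a conjugacy between two Feigenbaum maps in $\mathcal U$. If $-1$ is neutral for both maps, then $H$ is quasisymmetric. If it is neutral for exactly one, then $H$ is not quasisymmetric, and such pairs exist.}

\medskip
The proof of Theorem 1 has two steps. First, the ratios $r_n=F_n(0)/F_{n+1}(0)$ satisfy
\[ 1-1/r_{n-1}\le K(r_n-1)(r_n^t-1).\]
The left side vanishes to first order at $1$ and the right side to second order, so the ratios stay away from $1$. All the a priori bounds we need follow from this. Second, we cut $[0,1]$ at preimages of the critical point, so that every interval splits into exactly two. Neighboring intervals can then be written down explicitly, and they are visibly comparable. The only distortion tool beyond a geometric series is the concavity of $|\phi'|^{-1/2}$ when $S(\phi)\ge0$. We do not use the smallest interval argument, the absence of wandering intervals, or any other theorem of one-dimensional dynamics.

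The closest earlier work is \cite{j1}, published in modified form as \cite{j4} and extended to bounded type in \cite{j2}. The proof in \cite{j1} uses countable Markov partitions cut at periodic points and their preimages. It takes the a priori bounds from Sullivan \cite{su}, and the passage from bounded distortion to quasisymmetry from the arguments of \cite{j3}. We keep Jiang's plan of comparing nested partitions with bounded nearby geometry, and Lemma 4 is a binary form of his criterion. A priori bounds for period doubling, obtained from the negative Schwarzian derivative, are due to Guckenheimer \cite{gu}; for general combinatorics see \cite{bl,su}. Lemma 2 is a cross-ratio estimate in that tradition, and we claim no novelty for the bounds themselves. Lemma 1 is the real Koebe principle \cite{ms}. Inducing between closest precritical points is a standard device of Hofbauer's kneading theory; see \cite{br,bt}.

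Other approaches to bounded type are due to Sullivan \cite{su} for quadratic-like maps, to Pa\l uba (as reported in \cite{j1}), and to Jakobson and \'Swi\c atek \cite{js}. Clark and van Strien \cite{cs} prove quasisymmetric rigidity for all combinatorics by complex methods, when corresponding critical points have the same integer order. They also point out that neutral points must correspond to neutral points.

\vskip30pt
\noindent{\bf \S 1 The proof of Theorem 1}

\medskip
Fix a Feigenbaum map $f\in\mathcal U$. We write $A\asymp B$ if $A/B$ lies between two positive constants that depend only on the maps under consideration. A family of maps $\phi$ has {\em bounded distortion} on given intervals if $|\phi'(x)|\asymp|\phi'(y)|$ there.

Let $v_n=F_n(0)$, and let $z_n$ be the zero of $F_n$ in $[0,a_n]$. Since $F_n$ decreases on $[0,a_n]$ and fixes $a_{n+1}$, both $v_n$ and $z_n$ exceed $a_{n+1}$. Since $F_n(v_n)=-v_{n+1}<0$, we have $z_n<v_n$. Thus
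\begin{equation}\label{order}
0<v_{n+1}\le a_{n+1}<z_n<v_n\le a_n .
\end{equation}
The map $F_n$ sends $(0,a_{n+1}]$ into $(0,a_n]$. By induction, $F_n$ is therefore $C^3$ on $(0,a_n]$, with $F_n'\ne0$ and $S(F_n)<0$. Let
\[ \gamma_n:[-a_n,v_n]\to[0,a_n] \]
be the inverse of $F_n|[0,a_n]$. It is decreasing, and $S(\gamma_n)>0$ on $(-a_n,v_n)$. Also
\begin{equation}\label{values}
\gamma_n(-v_{n+1})=v_n,\qquad \gamma_n(0)=z_n,\qquad \gamma_n(z_n)=z_{n+1},\qquad \gamma_n(v_n)=0,
\end{equation}
where the third equality comes from $F_n(F_n(z_{n+1}))=0$.

\stmt{Lemma 1}{Let $\phi$ be a $C^3$-diffeomorphism defined on $(\alpha,\beta)$ with $S(\phi)\ge0$. Then $(\beta-y)^2|\phi'(y)|$ is nonincreasing and $(y-\alpha)^2|\phi'(y)|$ is nondecreasing. In particular, $|\phi'(x)|\le\delta^{-2}|\phi'(y)|$ if $x$ and $y$ are at distance at least $\delta(\beta-\alpha)$ from both endpoints.}

\pf The positive function $u=|\phi'|^{-1/2}$ is concave, because $u''=-\frac12S(\phi)u$. Hence $u(y)/(\beta-y)$ is nondecreasing and $u(y)/(y-\alpha)$ is nonincreasing. \eop

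\medskip
Set $v_{-1}=2$. Define maps $\psi_n$ on $(-v_{n-1},v_{n-1})$ by
\[ \psi_0(y)=y,\qquad \psi_{n+1}(y)=\psi_n(\gamma_n(-y)).\]
This makes sense because $v_n\le a_n<v_{n-1}$. Each $\psi_n$ is an increasing $C^3$-diffeomorphism with $S(\psi_n)\ge0$. On $[0,a_{n+1}]$ we have $\gamma_n(-F_{n+1}(x))=F_n(x)$, so by induction
\begin{equation}\label{factor}
\psi_n\circ F_n=f\quad\text{on }[0,a_n].
\end{equation}

\stmt{Lemma 2}{There is a constant $r>1$ such that $r_n=v_n/v_{n+1}\ge r$ for all $n\ge-1$.}

\pf Fix $n\ge0$, and abbreviate $a=a_{n+1}$, $z=z_n$, $v=v_n$, $w=v_{n-1}$. By (\ref{factor}), $\psi_n$ sends the points $0<a<v$ to $f(z)<f(a)<f(0)$. By Lemma 1, $(w-y)^2\psi_n'(y)$ is nonincreasing. With $K=\max h'/\min h'$, it follows that
\[ \frac{a^t}{K(z^t-a^t)}\ \le\ \frac{f(0)-f(a)}{f(a)-f(z)}\ =\ \frac{\int_a^v\psi_n'}{\int_0^a\psi_n'}\ \le\ \frac{\int_a^v(w-y)^{-2}\,dy}{\int_0^a(w-y)^{-2}\,dy}\ =\ \frac{v/a-1}{1-v/w}.\]
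Now $z/a<v/a\le r_n$ by (\ref{order}), so
\[ 1-1/r_{n-1}\le K(r_n-1)(r_n^t-1).\]
Let $r\in(1,2)$ be the solution of $Kr(r^t-1)=1$. Then $r_{-1}\ge2>r$. If $r_{n-1}\ge r$, then
\[ K(r_n-1)(r_n^t-1)\ge1-1/r=K(r-1)(r^t-1),\]
and so $r_n\ge r$. \eop

\stmt{Lemma 3}{For $n\ge0$ we have $v_{n+1}\asymp z_n\asymp v_n-z_n\asymp v_n$, and $|\gamma_n'|\asymp1$ on $[0,z_n]$.}

\pf By Lemmas 1 and 2, $\psi_n$ has bounded distortion on $[-v_n,v_n]$. It maps the subinterval $[-v_{n+1},v_n]=F_n([0,v_n])$ onto $[f(v_n),f(0)]$, whose length is $\asymp v_n^t$. So $\psi_n'\asymp v_n^{t-1}$ on this subinterval, and differentiating (\ref{factor}) gives
\begin{equation}\label{power}
|F_n'(x)|\asymp(x/v_n)^{t-1}\qquad(0<x\le v_n).
\end{equation}
Since $F_{n+1}$ maps $[0,z_{n+1}]$ onto the longer interval $[0,v_{n+1}]$, some $x\in(0,z_{n+1})$ satisfies
\[ 1<|F_{n+1}'(x)|=|F_n'(F_n(x))|\,|F_n'(x)|\le C\,(v_{n+1}/v_n)^{t-1},\]
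where $C$ is a constant coming from (\ref{power}). As $t>1$, this gives $v_{n+1}\asymp v_n$. By (\ref{order}), also $z_n\asymp v_n$ and $z_{n+1}\asymp v_n$. So (\ref{power}) shows that $|F_n'|\asymp1$ on $[z_{n+1},v_n]$. The two remaining assertions follow, because $F_n$ maps $[z_n,v_n]$ onto $[-v_{n+1},0]$ and $[z_{n+1},z_n]$ onto $[0,z_n]$. \eop

\medskip
We turn to the partitions. To reach the end of the interval we add one more level, by putting $z_{-1}=1$ and $\gamma_{-1}(y)=\gamma_0(-y)$. Thus $\gamma_{-1}$ is an increasing $C^3$-diffeomorphism from $[0,1]$ onto $[z_0,1]$. Let $W_n=[0,z_n]$. For all $n\ge-1$, by (\ref{values}) and Lemma 3,
\begin{equation}\label{split}
\gamma_n(W_n)=[z_{n+1},z_n],\qquad z_{n+1}\asymp z_n,\qquad |\gamma_n'|\asymp1\ \text{ on }W_n .
\end{equation}
Start with $\eta_0=\{W_{-1}\}=\{[0,1]\}$, and obtain $\eta_{k+1}$ from $\eta_k$ by splitting every interval according to the rule
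\[ \phi(W_n)=\phi(W_{n+1})\ \cup\ (\phi\circ\gamma_n)(W_n).\]
Each interval of $\eta_k$ thus comes with a presentation $\phi(W_n)$, in which $\phi$ is the identity or
\begin{equation}\label{word}
\phi=\gamma_{i_1}\circ\cdots\circ\gamma_{i_m},\qquad -1\le i_1\le\cdots\le i_m\le n .
\end{equation}

\stmt{Definition 1}{A sequence $\xi_0,\xi_1,\dots$ of partitions of a closed interval into closed intervals, called cells, is binary if $\xi_0$ has one cell and $\xi_{k+1}$ cuts each cell of $\xi_k$ in two. It has bounded nearby geometry, with constant $L$, if $|P|\le L|Q|$ for any two adjacent cells $P,Q$ of the same $\xi_k$.}

\stmt{Lemma 4}{Let $\{\xi_k\}$ and $\{\xi_k'\}$ be binary sequences having bounded nearby geometry with constant $L$. An increasing homeomorphism $H$ that carries every $\xi_k$ to $\xi_k'$ is quasisymmetric, with a constant depending only on $L$.}

\pf In either sequence, a cell occupies a fraction between $1/(1+L)$ and $L/(1+L)$ of its parent. Choose $s$ with $L^3(L/(1+L))^s\le1/4$.

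Given a closed interval $T$, let $k$ be least such that $T$ contains a cell of $\xi_k$. If $k>0$, then $T$ lies in at most two adjacent cells of $\xi_{k-1}$. In any case $T$ is covered by at most four consecutive cells of $\xi_k$, one of which lies in $T$. Each of these cells $P$ therefore satisfies
\[ |P|\le L^3|T|,\qquad |H(P)|\ge|H(T)|/(4L^3).\]
Their descendants in $\xi_{k+s}$ have length at most $|T|/4$, so each half of $T$ contains one. Hence the image of each half has length at least $|H(T)|/(4L^3(1+L)^s)$. \eop

\medskip
It remains to check that $\{\eta_k\}$ has bounded nearby geometry. From here to the end of the section, $-1$ is assumed to be repelling.

\stmt{Lemma 5}{The maps $\phi$ in {\rm(\ref{word})} have bounded distortion on $W_n$, uniformly in $\phi$ and $n$.}

\pf Suppose first that all indices are nonnegative. The intervals $X_i=(-v_{i+1},v_i)$ decrease with $i$, and $\gamma_i(X_i)=(0,v_i)\subset X_i$. So $\phi$ is a diffeomorphism on $X_n$ with $S(\phi)\ge0$. The components of $X_n\setminus W_n$ have lengths $v_{n+1}$ and $v_n-z_n$. Both are $\asymp|X_n|$ by Lemma 3, so Lemma 1 applies.

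In general, $\phi$ is such a map (or the identity) followed by an iterate of $\gamma_{-1}$. The only fixed point of $\gamma_{-1}$ in $[0,1]$ is $1$, and its multiplier is $1/f'(-1)<1$. Hence $\sum_j|\gamma_{-1}^{\circ j}([0,1])|<\infty$. Since $\log\gamma_{-1}'$ is Lipschitz, the iterates of $\gamma_{-1}$ have bounded distortion on $[0,1]$. \eop

\stmt{Lemma 6}{The sequence $\{\eta_k\}$ has bounded nearby geometry.}

\pf Take two adjacent cells of $\eta_k$, and let $\phi(W_n)\in\eta_{k-s}$ be their last common ancestor. The two cells are $\phi(A)$ and $\phi(B)$, where $A$ and $B$ are the intervals to the left and to the right of $z_{n+1}$ after $W_n$ has been split $s$ times. If $s=1$, then $A=W_{n+1}$ and $B=\gamma_n(W_n)$. For $s\ge2$, note that $z_{n+1}=\gamma_{n+1}(0)$, and that this point is also $\gamma_n^{\circ2}(0)$ if $n\ge0$ and $\gamma_{-1}(0)$ if $n=-1$. The splitting rule then gives
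\[ A=\gamma_{n+1}(W_{n+s-1}),\qquad
B=\begin{cases}\gamma_n^{\circ2}(W_{n+s-2})&\text{if }n\ge0,\\ \gamma_{-1}(W_{n+s-1})&\text{if }n=-1.\end{cases}\]
In every case $|A|\asymp z_{n+s}\asymp|B|$ by (\ref{split}). Lemma 5 yields $|\phi(A)|\asymp|\phi(B)|$. \eop

\medskip
{\sl Proof of Theorem 1.} The point $H(-1)$ is an endpoint fixed by $f$, so it is $-1$, and $H$ is increasing. The map $H$ is odd, because $f(H(-x))=f(H(x))$ and $H$ is injective. So $H$ conjugates the maps $F_n$ of $g$ to those of $f$. By induction it matches the points $a_n$, hence also the points $z_n$, the branches $\gamma_n$ and the partitions $\eta_k$.

For each of the two maps, let $\xi_0=\{[-1,1]\}$, and let $\xi_{k+1}$ consist of the cells of $\eta_k$ and their mirror images. The two cells at $0$ have equal length, so $\{\xi_k\}$ has bounded nearby geometry by Lemma 6. Lemma 4 now shows that $H$ is quasisymmetric. \eop

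\vskip30pt
\noindent{\bf \S 2 The proof of Theorem 2}

\medskip
We use two standard properties of a quasisymmetric map $H$. Its inverse is quasisymmetric. If $A\subset T$ are intervals with $|A|\ge c|T|$, then $|H(A)|\ge c'|H(T)|$, where $c'>0$ depends only on $c$ and the quasisymmetry constant.

Let $y_j=\gamma_{-1}^{\circ j}(0)$, which increases to $1$. For $j\ge0$ put $Y_j=[y_j,y_{j+1}]$ and $Y_{-j-1}=-Y_j$. The numbers $d_j=1-y_j$ satisfy $d_j=1+f(-1+d_{j+1})$. In the repelling case they decay geometrically.

In the neutral case $f''(-1)>0$. Indeed, $f(x)>x$ just to the right of $-1$, while $f''(-1)=0$ would give $f'''(-1)=S(f)(-1)<0$. So $1/d_{j+1}-1/d_j\to f''(-1)/2>0$, and
\begin{equation}\label{neutral}
d_j\asymp(j+1)^{-1},\qquad |Y_j|\asymp(j+1)^{-2}\qquad(j\ge0).
\end{equation}
Thus $d_{2j}/d_j$ tends to $0$ in the repelling case and stays away from $0$ in the neutral case. Since $H$ matches the intervals $[y_{2j},1]\subset[y_j,1]$ of the two maps, it is not quasisymmetric when exactly one map is neutral.

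Now let both maps be neutral. Cut $Y_0\cup Y_1$ into $Y_0=W_0$ and $Y_1=\gamma_{-1}(W_0)$, and continue by the splitting rule. This binary sequence has bounded nearby geometry. Inside $Y_0$, and hence inside $Y_1$, the proof of Lemma 6 applies, since only nonnegative indices occur. At $z_0$ the neighbors are $\gamma_0(W_{k-1})$ and $\gamma_{-1}(W_k)$, which are comparable by (\ref{split}).

The formula $\gamma_0(-y)$ extends $\gamma_{-1}$ to a map of $(-v_0,1)$ into itself with positive Schwarzian derivative. By Lemma 1, its iterates have bounded distortion on $Y_0\cup Y_1$. Transport the sequence by these iterates and by reflection, and use the symmetric sequence on $Y_{-1}\cup Y_0$. Lemma 4 shows that $H$ is quasisymmetric on each $Y_j\cup Y_{j+1}$, uniformly in $j\in\mathbb Z$. Moreover, $|H(Y_j)|\asymp|Y_j|\asymp|Y_{j+1}|$ by (\ref{neutral}).

Let $T$ be an interval that lies in no $Y_j\cup Y_{j+1}$, so that it contains some $Y_j$. It suffices to show that $|H(A)|\asymp|A|$ for each half $A$ of $T$. If $A$ contains some $Y_i$, this follows by summing over the $Y_i$ that $A$ contains, since it meets the interiors of at most two others, both adjacent to these. Otherwise $A\subset Y_i\cup Y_{i+1}$ for some $i$. Then $T$ contains one of $Y_{i-1},\dots,Y_{i+2}$, so $|A|\asymp|Y_i\cup Y_{i+1}|$. Quasisymmetry on $Y_i\cup Y_{i+1}$ gives $|H(A)|\asymp|H(Y_i\cup Y_{i+1})|\asymp|A|$. Hence $H$ is quasisymmetric.

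For the existence statement, consider the family
\[ f_c(x)=-1+\frac{(1+c)(1-x^2)}{1+(1+2c)x^2}=x+\frac{(1+x)^2\,(c-(1+2c)x)}{1+(1+2c)x^2},\qquad0\le c\le1 .\]
These maps lie in $\mathcal U$, with $t=2$ and $h$ a M\"obius transformation. Each has the neutral fixed point $-1$ and just one other fixed point, and $f_c(0)=c$. We quote two facts from kneading theory \cite[Chapter II]{ms}. In a $C^1$-continuous family of unimodal maps, every admissible kneading sequence between those of two members is attained. Two unimodal maps with the same kneading sequence, for both of which the preimages of the turning point are dense, are conjugate.

By the first fact, some $f_c$ has the period-doubling kneading sequence and so is a Feigenbaum map. The preimages of $0$ are dense for any Feigenbaum map in $\mathcal U$, since they include the endpoints of the partitions of the $Y_j$ above. By the second fact, $f_c$ is conjugate to the quadratic Feigenbaum map $x\mapsto\lambda-(1+\lambda)x^2$, whose multiplier at $-1$ is $2(1+\lambda)>1$. \eop

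\end{document}
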